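# A short proof that Cartier crystals have finite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blickle and Böckle proved that a coherent Cartier module on an $F$-finite Noetherian scheme has finite length up to nilpotence. We give a one-page proof using only a rank count, Nakayama's lemma and the ascending chain condition. A short additional argument extends the result to arbitrary Cartier algebras and proves that test modules exist over every $F$-finite Noetherian ring.

## 1. Introduction

Let $q=p^e$, with $p$ prime and $e\ge1$. A ring or scheme of characteristic $p$ is *$F$-finite* if its Frobenius is finite. A *coherent Cartier module* on a scheme $X$ of characteristic $p$ is a coherent sheaf $M$ with an additive map $C\colon M\to M$ satisfying
$$C(a^qm)=a\,C(m).$$
A *Cartier submodule* is a coherent submodule $N$ with $C(N)\subseteq N$. The module $M$ is *nilpotent* if some power of $C$ kills it. It is *simple* if it has exactly two Cartier submodules. The category of *Cartier crystals* is the quotient of the category of coherent Cartier modules by the Serre subcategory of nilpotent ones.

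**Theorem 1** (Blickle–Böckle [BB, Theorem 4.6]). *Let $X$ be an $F$-finite Noetherian scheme and $M$ a coherent Cartier module on $X$. There is an integer $\ell$ such that, in every chain of Cartier submodules of $M$, at most $\ell$ successive quotients are not nilpotent. In particular, descending chains stabilize up to nilpotence, and every Cartier crystal on $X$ has finite length.*

The statement in [BB] says "locally Noetherian", but that paper uses finite affine covers. Some such assumption is necessary: on an infinite disjoint union of copies of $\operatorname{Spec}\mathbb F_q$, the crystal $(\mathcal O_X,\mathrm{id})$ has infinite length. Our proof applies on any locally Noetherian $F$-finite scheme when $M$ has quasi-compact support.

### Previous proofs

I know of two proofs in this generality. The simpler is the original one [BB], which builds on Gabber's work [Ga, §13]. It uses:

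1. Gabber's theorem that the images $C^k(M)$ stabilize, which extends results of Hartshorne–Speiser [HS] and Lyubeznik [Ly];
2. Kunz's theorem that $F$-finite Noetherian rings are excellent [K2], to find a regular open set;
3. Kunz's theorem that Frobenius is flat on a regular scheme [K1];
4. duality for the finite Frobenius, and a computation of the effect of $F^\flat$ on lengths over regular local rings;
5. an induction on $\dim X$, through the supports of the quotients $M/N$.

The second proof is due to Baudin [Ba, §5.3]. It uses a duality between Cartier crystals and perverse sheaves, together with Gabber's finiteness theorem for the latter.

For algebras of finite type over an $F$-finite field, Blickle [Bl, §4] gave an elementary approach based on Anderson's degree estimates [An]. It depends on a presentation by a polynomial ring and does not cover general $F$-finite rings.

### What is new

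The proof in §2 uses none of the five ingredients above, and quotes nothing beyond basic commutative algebra. Instead of studying descending chains, it constructs a simple submodule directly and then applies the *ascending* chain condition, as in the construction of a prime filtration. This gives the following statement, which in [BB] is essentially a consequence of the main theorem.

**Theorem 2.** *Every finitely generated Cartier module over an $F$-finite Noetherian ring has a finite filtration by Cartier submodules in which each factor is simple or is killed by $C$.*

Section 3 is not needed for Theorem 1. It extends Theorem 2 to arbitrary Cartier algebras and deduces the existence of test modules. Existence was known for rings essentially of finite type over an $F$-finite field, for generically principal algebras, and in rank at most one. The general case is stated as an expectation in [Bl, §3] and [BS], and I know of no earlier proof.

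### Borrowed ideas

The map $T$ below is a coordinate form of the adjoint structural map, whose generic bijectivity is also used in [Ga] and [BB]. Comparing $R$ with a free $R^q$-module, and lowering an exponent to a fixed one, are standard in the theory of test elements [HH, §6]. The latter device also appears in [Ga, Lemma 13.1]. The choice of operator in §3 is modelled on Utumi's proof of Levitzki's theorem [U].

## 2. The proof

For an $R$-module $M$, let $F_*M$ denote $M$ with $a\in R$ acting as $a^q$.

**Lemma 3.** *Let $R$ be an $F$-finite Noetherian domain and $M$ a finitely generated torsion-free Cartier module. Assume that $C$ kills no nonzero $R$-submodule of $M$. Then there is a nonzero $d\in R$ such that $d^3M\subseteq N$ for every Cartier submodule $N$ of the same rank as $M$.*

*Proof.* **Step 1: the choice of $d$.** Let $K$ be the fraction field of $R$, and let $b_1,\dots,b_r\in R$ be a basis of $K$ over $K^q$. Since $R$ is finite over $R^q$, clearing denominators gives a nonzero $a\in R$ with $aR\subseteq\sum_i R^qb_i$. Consider the $R$-linear map
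$$T\colon F_*M\longrightarrow M^{r},\qquad m\longmapsto\bigl(C(b_1m),\dots,C(b_rm)\bigr).$$
If $T(m)=0$, then $C$ kills $Ram$, so $m=0$. Thus $T$ is injective. Its source and target both have rank $r\cdot\operatorname{rank}M$, so its cokernel is a finitely generated torsion module. Let $d$ be a nonzero multiple of $a$ that kills this cokernel. Then
$$dR\subseteq\sum_i R^qb_i\qquad\text{and}\qquad dM^r\subseteq T(F_*M).\tag{1}$$

Now let $N$ be as in the statement, and put $J=\operatorname{Ann}(M/N)$. This ideal is nonzero. We must show that $d^3\in J$.

**Step 2: $J$ contains a power of $d$.** Let $x\in J$, and write $dx=\sum_i x_i^qb_i$ with $x_i\in R$. Fix an index $j$ and an element $m\in M$. By (1), there is $u\in M$ with $C(b_ju)=dm$ and $C(b_iu)=0$ for $i\ne j$. Then
$$dx_jm=\sum_i x_i\,C(b_iu)=C(dxu)\in C(N)\subseteq N.$$
So $dx_j\in J$ for every $j$, and therefore
$$d^{q+1}x=\sum_i(dx_i)^q\,b_i\in J^2.$$
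Hence $JR[1/d]$ equals its own square. It is a nonzero finitely generated ideal of a domain, so it is the unit ideal by Nakayama's lemma. Thus $J$ contains a power of $d$.

**Step 3: $J$ contains $d^3$.** By (1), $dM\subseteq C(M)$. For $n\ge3$ we have $q(n-1)\ge n+1$, so
$$d^nM\subseteq d^{n-1}C(M)=C\bigl(d^{q(n-1)}M\bigr)\subseteq C\bigl(d^{n+1}M\bigr).$$
Hence $d^{n+1}\in J$ implies $d^n\in J$ for $n\ge 3$. With Step 2, this gives $d^3\in J$. ∎

**Proof of Theorem 2.** It suffices to show that every $M\ne0$ has a nonzero Cartier submodule $L_1$ that is simple or killed by $C$. We can then repeat with $M/L_1$, and the process ends because $M$ is Noetherian. An $R$-submodule killed by $C$ is a Cartier submodule, so we may assume that $C$ kills no nonzero $R$-submodule.

Let $\mathfrak p$ be maximal among the annihilators of nonzero elements of $M$. Then $\mathfrak p$ is prime, and
$$M'=\{m\in M:\mathfrak pm=0\}$$
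is a nonzero torsion-free module over the $F$-finite domain $R/\mathfrak p$. It is a Cartier submodule, since $xC(m)=C(x^qm)=0$ for $x\in\mathfrak p$ and $m\in M'$.

Let $P\subseteq M'$ be a nonzero Cartier submodule of least rank over $R/\mathfrak p$. By Lemma 3, all nonzero Cartier submodules of $P$ contain one fixed submodule $d^3P\neq0$. Their intersection is therefore nonzero, and so it is simple. ∎

**Proof of Theorem 1.** This is the usual Jordan–Hölder argument. First let $X$ be affine, and let $0=L_0\subset\dots\subset L_n=M$ be as in Theorem 2. For a Cartier submodule $N$, let $g_i(N)$ be the image of $N\cap L_i$ in $L_i/L_{i-1}$. For Cartier submodules $N'\subseteq N$, we claim that
$$g_i(N')=g_i(N)\text{ for all simple factors }L_i/L_{i-1}\quad\Longrightarrow\quad C^n(N)\subseteq N'.\tag{2}$$
Indeed, for every $i$ we have $C(N\cap L_i)\subseteq N'+(N\cap L_{i-1})$, either because $g_i(N')=g_i(N)$ or because $C(L_i)\subseteq L_{i-1}$. Applying this for $i=n,\dots,1$ gives (2).

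For a simple factor, $g_i$ changes at most once along a chain. So at most $n$ successive quotients of any chain are not nilpotent.

In general, cover the support of $M$ by finitely many affine open sets. A subquotient of $M$ that is nilpotent on each of them is nilpotent, so we may take $\ell$ to be the sum of the affine bounds. Finally, a finite strict chain of subcrystals is represented by a chain of Cartier submodules with non-nilpotent successive quotients. Hence the crystal of $M$ has length at most $\ell$. ∎

## 3. Arbitrary Cartier algebras

Let $R$ be an $F$-finite Noetherian ring. Following [Bl], a *Cartier algebra* is a graded ring $\mathcal C=\bigoplus_{e\ge0}\mathcal C_e$ with a surjective ring map $R\to\mathcal C_0$, such that $a\varphi=\varphi a^{p^e}$ for $a\in R$ and $\varphi\in\mathcal C_e$. It need not be finitely generated. Put $\mathcal C_+=\bigoplus_{e\geq1}\mathcal C_e$. A $\mathcal C$-module is *nilpotent* if a power of $\mathcal C_+$ kills it.

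Throughout this section, $M$ is a left $\mathcal C$-module that is finitely generated over $R$.

**Theorem 4.** *The module $M$ has a finite filtration by $\mathcal C$-submodules in which each factor is simple or is killed by $\mathcal C_+$. Consequently, $M$ has finite length up to nilpotence.*

*Proof.* The proof of Theorem 2 reduces the first assertion to the following situation:

- $P\ne0$ is a $\mathcal C$-module that is finitely generated and torsion-free over a domain $A=R/\mathfrak p$;
- every nonzero $\mathcal C$-submodule of $P$ has full rank;
- $\mathcal C_+$ kills no nonzero $A$-submodule of $P$.

We must show that the nonzero $\mathcal C$-submodules of $P$ have nonzero intersection.

Let $S$ be the set of homogeneous elements of $\mathcal C_+$. For $s\in S$, let $Z(s)$ be the largest $A$-submodule of $P$ killed by $s$. The quotient $P/Z(s)$ is torsion-free, because $a\,s(Am)\subseteq s(Aam)$ for $a\in A$ and $m\in P$. Among those $s$ with $sP\ne0$, choose one for which $Z=Z(s)$ is maximal.

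The $\mathcal C$-submodule $\sum_{t\in S}tsP$ is nonzero, so it has full rank and is not contained in $Z$. Hence $stsP\neq0$ for some $t\in S$. Put $C=ts$. Then $C(Z)=0$, so $Z\subseteq Z(sC)$, and maximality gives $Z(sC)=Z$.

The operator $C$ acts on $P/Z$ and kills no nonzero $A$-submodule there. Indeed, if $U\subseteq P$ is an $A$-submodule with $C(U)\subseteq Z$, then $U\subseteq Z(sC)=Z$.

Apply Lemma 3 to $(P/Z,C)$, with $q=p^{\deg C}$. It gives a nonzero $d\in A$ such that $d^3P\subseteq N+Z$ for every nonzero $\mathcal C$-submodule $N\subseteq P$. Applying $C$, we get $C(d^3P)\subseteq N$ for every such $N$. Moreover $C(d^3P)\ne0$, since $C$ does not kill $d^3(P/Z)$. This proves the first assertion.

The proof of (2) applies with $\mathcal C_+$ in place of $C$, and gives the second assertion. ∎

**Corollary 5.** *Let $\mathcal F$ be a nonempty family of $\mathcal C$-submodules of $M$ that is closed under pairwise intersections and under $N\mapsto\mathcal C_+N$. Then $\mathcal F$ has a smallest member.*

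*Proof.* Take a filtration as in Theorem 4, of length $n$. Choose $N\in\mathcal F$ such that $g_i(N)\ne0$ for as few simple factors as possible. For any $N'\in\mathcal F$, we then have $g_i(N\cap N')=g_i(N)$ for all simple factors. By (2), $\mathcal C_+^nN\subseteq N'$. So $\mathcal C_+^nN$ is the smallest member. ∎

Taking $\mathcal F=\{\mathcal C_+^kM\}_{k\ge0}$ shows that this chain stabilizes, at a submodule denoted $\underline M$. Thus the $F$-finite case of the stabilization theorem ([Ga, Lemma 13.1], [Bl, Proposition 2.13]), which is an input to the original proof, follows from ours.

Test modules have been defined in two ways. The test module is the smallest $\mathcal C$-submodule $N\subseteq M$, if there is one, satisfying the following condition:

- in [Bl], $N_\eta=\underline M_\eta$ for every generic point $\eta$ of the support of $\underline M$;
- in [BS], $H^0_\eta(M_\eta)/H^0_\eta(N_\eta)$ is nilpotent for every associated prime $\eta$ of $M$. Here $H^0_\eta$ denotes $\eta$-power torsion.

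**Corollary 6.** *For every $F$-finite Noetherian ring $R$, every Cartier algebra $\mathcal C$ and every $\mathcal C$-module $M$ that is finitely generated over $R$, the test module exists in both senses.*

*Proof.* The second condition says that $\mathcal C_+^kH^0_\eta(M_\eta)\subseteq N_\eta$ for some $k$. Both conditions are therefore preserved by pairwise intersections. Both are preserved by $N\mapsto\mathcal C_+N$, because $(\mathcal C_+N)_\eta=\mathcal C_+(N_\eta)$ and $\mathcal C_+\underline M=\underline M$. They are satisfied by $\underline M$ and by $M$, respectively. Now apply Corollary 5. ∎
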